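\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ddb}{i\partial\bar\partial}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{pf}{\par\noindent{\bf Proof:}}{\hfill$\square$\par\medskip}

\begin{document}
\title[ORBIFOLDS WITH ZERO FIRST CHERN CLASS]
{ORBIFOLDS WITH ZERO FIRST CHERN CLASS:\\ A DIRECT PROOF OF THE DECOMPOSITION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{\bf INTRODUCTION.}

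We give a direct proof of Campana's decomposition theorem [C04, 6.4]: a compact
K\"ahler orbifold with $c_1=0$ has a finite orbifold cover which is, in a unique
way, the product of a torus and of simply connected Calabi-Yau and
hyperk\"ahler orbifolds (Theorem \ref{main}). For the smooth case, see [Bo74],
[Y78] and [Bea83].

Once a Ricci-flat metric is chosen, the usual proof calls on three theorems of
Riemannian geometry: the Cheeger-Gromoll splitting theorem ([C-G71], and [B-Z94]
for orbifolds), the de Rham theorem (for orbifolds, sketched in [C04, 5.4] and
treated in [K-L14, \S 2]), and the Berger-Simons classification of holonomy
groups. We assume none of the three. What is needed from each is proved in
about a page or less:

{\bf (1)} The non-flat part of the universal cover is compact (\ref{compact}).
Otherwise, solving one linear equation and passing to a limit gives a function
with constant Laplacian whose gradient attains its maximal, nonzero, length.
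Bochner's formula makes this gradient parallel. No lines, Busemann functions or
comparison theorems occur.

{\bf (2)} The universal cover is a product (\ref{product}). On the frame
bundle, which is a manifold, the summands of the holonomy representation
generate commuting groups of diffeomorphisms. The product map is then given by
a formula.

{\bf (3)} The holonomy of a non-flat factor is $SU$ or $Sp$ (\ref{holonomy}).
The curvature forces the complexified holonomy algebra to contain a matrix of
rank one, and the highest root then identifies the algebra.

In particular, we never have to study geodesics near the singular set. Two parts
of the classical proof are kept. The first is Yau's construction of the metric,
whose existence is part of the conclusion; its proof for orbifolds is included
in \S 4. The second is Beauville's descent to a finite cover by Bieberbach's
theorem, with his use of Bochner's principle for uniqueness. Beyond basic
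differential geometry and Lie theory, we quote only Hodge theory, local elliptic
estimates, and the two classical theorems recalled before \ref{finite}.

The recent account [G25, \S 1.2] of the smooth case still rests on the three
theorems above. The extension to klt spaces, surveyed there, needs much more,
and the results of [FGSW26] on fundamental groups of smooth loci use the
splitting theorem for RCD spaces.

Our arguments have the following antecedents. Step (1) is inspired by the
construction of Lipschitz harmonic functions on infinite groups as limits of
almost harmonic ones (see [S-T10, \S 6]), and it ends with Bochner's formula as
[C-G71] does. Theorems of Myers type are deduced from that formula in [Li95] and
[C-R18], under a spectral positivity assumption. For (2), other proofs of de
Rham's theorem for manifolds are in [W64], [M72] and [P92], and coverings by
products of leaves are familiar in foliation theory [B-H84]. The merit of the
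version given here is that singular points need no separate treatment. In (3),
Lemma \ref{cartan} and the ideas of its proof are due to \'E. Cartan,
Kobayashi-Nagano [K-Na65] and Guillemin-Quillen-Sternberg [G-Q-S67]. The link
between such results and curvature tensors is known in holonomy theory (see
[Sc01], [A06]).

\section{\bf R\'ESUM\'E.}

Nous red\'emontrons le th\'eor\`eme de d\'ecomposition de Campana, unicit\'e
comprise, sans invoquer les th\'eor\`emes de Cheeger-Gromoll, de de Rham et de
Berger-Simons. La compacit\'e des facteurs non plats vient du principe du
maximum, la structure de produit de flots qui commutent sur le fibr\'e des
rep\`eres, et l'holonomie d'un lemme d'alg\`ebre remontant \`a \'E. Cartan.

\section{\bf PURE ORBIFOLDS.}

We keep the conventions of [C04]. All orbifolds are connected.

\begin{definition} A {\bf pure orbifold} is a normal complex space $X$ with
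quotient singularities. Its smooth locus is written $X^*$. We put
$\pi_1^{orb}(X):=\pi_1(X^*)$, and call $X$ {\bf simply connected} when this
group is trivial.
\end{definition}

Thus $X$ has {\bf charts} $\tilde U/G$, where $\tilde U\subset\C^n$ is a ball
and $G\subset U(n)$ is a finite group without complex reflections. The preimage
$Z\subset\tilde U$ of the singular set is the union of the fixed sets of the
elements $g\neq1$. It has codimension at least $2$. So $\tilde U\setminus Z$ is
simply connected and holomorphic functions extend across $Z$. In particular,
isomorphisms of pure orbifolds lift locally to the charts.

Functions, tensors and metrics on $X$ are by definition given by $G$-invariant
ones on the $\tilde U$. Local elliptic estimates and the maximum principle are
applied in $\tilde U$. For compact $X$, a partition of unity gives Stokes'
formula and the Sobolev and Rellich theorems, hence the Poincar\'e inequality.
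The Hodge decomposition holds [Ba56], and with it the
$\partial\bar\partial$-lemma in the K\"ahler case. We write
$\Delta=\mathrm{div}\,\mathrm{grad}$.

A metric makes $X$ a locally compact length space. If a group of isometries acts
{\bf cocompactly}, that is, if the translates of a compact set cover $X$, then
$X$ is complete, and its closed balls are compact by Hopf-Rinow.

Let $X$ be K\"ahler, and let $s$ be a section of
$T_X^{\otimes p}\otimes(T_X^*)^{\otimes q}$ over $X^*$. If $s$ is holomorphic,
it extends to the charts. If $s$ is parallel, it is holomorphic, and so extends
as a parallel tensor. Conversely, {\bf Bochner's principle} says that if $X$ is
compact and Ricci-flat, every holomorphic $s$ is parallel. To see this,
integrate the local identity $\frac12\Delta|s|^2=|\nabla s|^2$.

\section{\bf RICCI-FLAT K\"AHLER METRICS.}

\begin{theorem}\label{yau} Let $(X,\omega)$ be a compact K\"ahler pure orbifold
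with $c_1(X)=0$ in $H^2(X,\R)$. The class of $\omega$ contains a Ricci-flat
K\"ahler metric.
\end{theorem}

This is [C04, 4.1]; see also [F17]. The proof is Yau's, and we claim nothing new
in it. It uses two local facts about a ball of $\C^n$.

{\bf (a)} (Aubin-Yau; see [Sz14, Ch. 3].) Let $\omega,\omega'$ be K\"ahler forms
and $\Delta':=\tr_{\omega'}\ddb$. With $b\geq0$ depending only on a bound for
the curvature of $\omega$,
$$\Delta'\log\tr_\omega\omega'\ \geq\ -b\,\tr_{\omega'}\omega
-\frac{\tr_\omega\Ric(\omega')}{\tr_\omega\omega'}.$$

{\bf (b)} (Evans-Krylov; see [Siu87], [Wa12].) Let $\psi$ be smooth and real,
with $|\psi|\leq C$, $C^{-1}I\leq(\psi_{j\bar k})\leq CI$ and
$\|\log\det(\psi_{j\bar k})\|_{C^2}\leq C$. On a smaller ball, $\psi$ is then
bounded in some $C^{2,\alpha}$, where $\alpha>0$ and the bound depend only on
$C$, $n$ and the balls.

\medskip
\begin{pf} Write $\Ric(\omega)=\ddb F$. For $t\in[0,1]$, look for a function
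$\varphi$ and a constant $c$ with
$$\omega':=\omega+\ddb\varphi>0,\qquad (\omega')^n=e^{tF+c}\omega^n,\qquad
\int_X\varphi\,\omega^n=0.$$
A solution has $\Ric(\omega')=(1-t)\Ric(\omega)$ and $|c|\leq\sup|F|$. There is
one for $t=0$. The linearised operator $(\psi,a)\mapsto\Delta'\psi-a$ is an
isomorphism from $\{\psi\in C^{2,\alpha}:\int\psi\,\omega^n=0\}\times\R$ to
$C^\alpha$. So the set of $t$ with a solution is open. To show that it is
closed, we bound the solutions independently of $t$.

For $p\geq2$, Stokes' formula gives
$$\int\varphi|\varphi|^{p-2}\big(\omega^n-(\omega')^n\big)
=(p-1)\int|\varphi|^{p-2}\,i\partial\varphi\wedge\bar\partial\varphi\wedge
\sum_{j=0}^{n-1}\omega^j(\omega')^{n-1-j}.$$
All terms on the right are nonnegative. Keeping only $j=n-1$, we get
$$\big\|d(\varphi|\varphi|^{p/2-1})\big\|_2^2\leq Cp\int|\varphi|^{p-1},$$
where the volume is normalised to be $1$. For $p=2$, this and the Poincar\'e
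inequality bound $\|\varphi\|_2$. Put $a_p:=\max(1,\|\varphi\|_p)$. A Sobolev
embedding $W^{1,2}\subset L^{2\kappa}$, $\kappa>1$, gives
$a_{\kappa p}\leq(Cp)^{1/p}a_p$. Iterating over $p=2\kappa^j$ bounds
$\sup|\varphi|$.

The ratio $(\omega')^n/\omega^n$ is bounded above and away from $0$, so
$\tr_\omega\omega'$ is bounded away from $0$. Since
$\Delta'\varphi=n-\tr_{\omega'}\omega$, (a) gives
$$\Delta'\big(\log\tr_\omega\omega'-(b+1)\varphi\big)\geq\tr_{\omega'}\omega-C.$$
At a maximum of the function in parentheses, $\tr_{\omega'}\omega$ is therefore
bounded. So is $\tr_\omega\omega'$, by the bound on the volume ratio. As
$\varphi$ is bounded, $\tr_\omega\omega'$ is bounded everywhere, and
$C^{-1}\omega\leq\omega'\leq C\omega$. Now (b), applied to potentials of
$\omega'$ in finitely many charts, and the Schauder estimates bound all
derivatives of $\varphi$. By Ascoli's theorem the set of $t$ is closed, so it
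contains $1$.
\end{pf}

The holonomy of such a metric is determined by the following lemma.

\begin{lemma}\label{cartan} Let $\fg\subset\mathfrak{sl}(V)$ be a complex Lie
algebra acting irreducibly on $V=\C^d$. Suppose that some nonzero homogeneous
quadratic map $Q:V\to V$ has $dQ_x\in\fg$ for all $x$. Then
$\fg=\mathfrak{sl}(V)$, or $\fg=\mathfrak{sp}(V,\sigma)$ for a symplectic form
$\sigma$.
\end{lemma}

\begin{pf} Let $L$ be the space of polynomial vector fields $F:V\to V$ with
$dF_x\in\fg$ for all $x$. It contains the constants $V$, the linear fields
$\fg$, and $Q$. It is stable under $[F,G]=\partial_FG-\partial_GF$, because
$$d[F,G]=\partial_F(dG)-\partial_G(dF)+[dG,dF].$$
It is graded by degree, so bracketing with the Euler field $e(x)=x$ is a
derivation of $L$.

{\it The dimension of $L$ is infinite.} For $v\in V$ we have
$[v,F]=\partial_vF$. So a nonzero ideal of $L$ contains a nonzero constant, and
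then all of $V$ by irreducibility. It thus contains a nonzero linear field
$[v,Q]$, which does not commute with $V$. Hence $L$ has no nonzero abelian
ideal. If its dimension were finite, $L$ would be semisimple, and its
derivations would be inner. Some $F\in L$ would then satisfy $[v,F]=[v,e]=v$ for
all $v$, that is, $dF=\mathrm{Id}$. But $\mathrm{Id}\notin\fg$.

{\it The algebra $\fg$ contains an element $v\otimes\xi$ of rank one.} Let
$\ell_j=0$ be linear equations for $\fg$ in $\End(V)=V\otimes V^*$. For
$\xi\in V^*$, let $a(\xi)$ be the matrix of $v\mapsto(\ell_j(v\otimes\xi))_j$.
Its entries are linear in $\xi$, and $L$ is the space of polynomial solutions of
$a(\partial)F=0$. By Cramer's rule, $D(\partial)F=0$ for all $F\in L$ and all
$d\times d$ minors $D$ of $a$. If $\fg$ had no element of rank one, $a(\xi)$
would be injective for all $\xi\neq0$. By the Nullstellensatz, the ideal of the
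minors would contain all monomials of some degree $k$. Every $F\in L$ would then
have degree less than $k$, contradicting the first step.

{\it Conclusion.} Being irreducible and traceless, $\fg$ is semisimple. Its
elements of rank one form a nonempty closed invariant subvariety of
$\mathbb P(\fg)$. By Borel's fixed point theorem, a Borel subgroup fixes a point
$[v\otimes\xi]$ of it. Then $v$, $\xi$ and $v\otimes\xi$ are highest weight
vectors in $V$, $V^*$ and $\fg$. So the sum $\lambda+\lambda^*$ of the highest
weights of $V$ and $V^*$ is the highest root of a simple factor of $\fg$. As
both weights are dominant, $\lambda$ vanishes on any other factor, which
therefore acts trivially. Hence $\fg$ is simple, and its highest root is a sum
of two nonzero dominant weights. But the highest root is a fundamental weight,
except in type $A_l$, where it is $\varpi_1+\varpi_l$, and in type $C_l$, where
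it is $2\varpi_1$ ([Bou68, Planches I--IX], with $B_2=C_2$ and $D_3=A_3$). So
$V$ is the standard representation of $\mathfrak{sl}_{l+1}$, its dual, or the
standard representation of $\mathfrak{sp}_{2l}$.
\end{pf}

\begin{proposition}\label{holonomy} Let $M$ be a simply connected Ricci-flat
K\"ahler manifold of dimension $d$, complete or not. If its holonomy group $H$
is nontrivial and acts irreducibly on $V=T^{1,0}_aM$, then $d\geq 2$, and $H$ is
$SU(d)$ or $Sp(d/2)$.
\end{proposition}

\begin{pf} As $M$ is simply connected, $H$ is a connected Lie group, and its Lie
algebra $\fh$ contains the curvature endomorphisms [K-No63, Ch. II]. The
canonical bundle is flat, so $H\subset SU(V)$. Since $H\neq1$, we have $d\geq2$,
and we may choose $a$ where the curvature $R$ is nonzero. Put
$\fg:=\fh\oplus i\fh\subset\mathfrak{sl}(V)$.

For $x,y,w\in V$, we have $R(x,\bar w)\in\fg$, and the K\"ahler symmetry
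$R(x,\bar w)y=R(y,\bar w)x$. So $Q(x):=R(x,\bar w)x$ is nonzero for some $w$,
and $dQ_x=2R(x,\bar w)\in\fg$. By \ref{cartan}, $\fh$ is a compact real form of
$\mathfrak{sl}(V)$ or of $\mathfrak{sp}(V,\sigma)$. It is thus conjugate to
$\mathfrak{su}(d)$ or to $\mathfrak{sp}(d/2)$.
\end{pf}

\section{\bf THE UNIVERSAL ORBIFOLD COVER.}

Let $X$ be a pure orbifold, and take a connected covering of $X^*$. Above a
chart $\tilde U/G$, each of its components has the form
$(\tilde U\setminus Z)/G'$ with $G'\subset G$. Filling these in to $\tilde U/G'$
gives, by definition, an {\bf orbifold cover} of $X$.

The universal covering of $X^*$ gives in this way the {\bf universal orbifold
cover} $Y$. The group $\Gamma=\pi_1^{orb}(X)$ acts faithfully and properly
discontinuously on $Y$, and the orbifold covers of $X$ are the $Y/\Gamma'$ for
$\Gamma'\subset\Gamma$. The manifold $Y^*$ is simply connected, since it
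contains the universal covering of $X^*$ as the complement of a proper analytic
subset.

\begin{proposition}\label{product} A complete, simply connected K\"ahler pure
orbifold $Y$ is a K\"ahler product $\C^m\times Y_1\times\dots\times Y_r$. Here
$\C^m$ is flat, and each $Y_i$ is a simply connected pure orbifold such that the
holonomy of $Y_i^*$ is a nontrivial irreducible complex representation.
\end{proposition}

\begin{pf} Fix $y\in Y^*$. Under the holonomy of $Y^*$, split $V:=T_yY$ into
orthogonal complex subspaces $V_0\oplus V_1\oplus\dots\oplus V_r$, where $V_0$
is the space of fixed vectors and the other $V_i$ are irreducible. Each vector
of $V_0$ gives a parallel vector field, and each $V_i$ a parallel subbundle
$E_i$. These fields, and the projections onto the $E_i$, extend to the charts
(\S 3).

{\it The frame bundle.} In each chart, consider the unitary maps
$V\to T_x\tilde U$ which send each $V_i$ to $E_i$, and each vector of $V_0$ to
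the value of its parallel field. The group $G$ acts freely on these frames, so
the quotients glue to a {\it manifold} $P$. Put $K_0:=1$ and $K_i:=U(V_i)$ for
$i\geq1$. The compact connected group $K:=\prod K_i$ acts on $P$, with quotient
$Y$ and with the local groups of $Y$ as stabilisers. In particular, $P$ is
connected and $P\to Y$ is proper.

For $v\in V$, let $B(v)$ be the vector field on $P$ whose value at a frame $q$
is the horizontal lift of $q(v)$. For $A\in\fk:=\mathrm{Lie}(K)$, let $A^*$ be
the associated vertical field. These fields trivialise $TP$ as
$P\times(V\oplus\fk)$. Give $P$ the metric induced by a fixed scalar product on
$\bigoplus V_i\oplus\bigoplus\fk_i$ which extends that of $V$ and makes this sum
orthogonal. The proper map $P\to Y$ does not increase distances, so $P$ is
complete. Our fields have constant length, so their flows are defined for all
time.

{\it Commuting flows.} The structure equations [K-No63, Ch. III] are
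$$[A^*,A'^*]=[A,A']^*,\qquad [A^*,B(v)]=B(Av),\qquad [B(v),B(w)]=-R(v,w)^*,$$
where $R(v,w)\in\fk$ is the curvature, read in the frame at which the bracket is
evaluated. If $v\in V_i$ and $w\in V_j$ with $i\neq j$, then $R(v,w)=0$, because
$\langle R(v,w)x,z\rangle=\langle R(x,z)v,w\rangle=0$. If $v,w\in V_i$, the
Bianchi identity now shows that $R(v,w)$ kills every $V_j$ with $j\neq i$. So
$R(v,w)\in\fk_i$. Therefore the fields
$$\mathcal X_i:=\{B(v)+A^*:\ v\in V_i,\ A\in\fk_i\}$$
span an integrable distribution, and $\mathcal X_i$ commutes with $\mathcal X_j$
for $i\neq j$.

Let $\mathcal G_i$ be the group of diffeomorphisms of $P$ generated by the flows
of $\mathcal X_i$. It contains $K_i$, and commutes with $\mathcal G_j$ for
$j\neq i$. Let $p$ be the identity frame at $y$. The orbit
$P_i:=\mathcal G_ip$ is the leaf through $p$ of the $i$-th distribution. Like
any leaf of a foliation of a complete manifold, it is complete. Define
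$$\Phi:P_0\times\dots\times P_r\longrightarrow P,\qquad
\Phi(g_0p,\dots,g_rp):=g_0g_1\cdots g_r\,p\qquad(g_i\in\mathcal G_i).$$
This is well defined: each $g_i$ can be moved next to $p$, so the right side
depends on $g_i$ only through $g_ip$. For $\xi_i\in\mathcal X_i$, with time-one
flows $e^{\xi_i}$, we have
$$\Phi(e^{\xi_0}q_0,\dots,e^{\xi_r}q_r)
=e^{\xi_0}\cdots e^{\xi_r}\,\Phi(q_0,\dots,q_r).$$
Near $0$, the $\xi_i$ are local coordinates on the $P_i$. So $\Phi$ is smooth,
and it carries each field of $\mathcal X_i$ on $P_i$ to the same field on $P$.
It is thus a local isometry from a complete manifold to a connected one, hence a
covering. It is also $K$-equivariant.

{\it The covering is trivial.} The part $P^*$ of $P$ above $Y^*$ is a principal
$K$-bundle over a simply connected base. Its complement is locally a finite
union of submanifolds of real codimension at least $4$. So every loop of $P$ at
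$p$ is homotopic to a loop $p\cdot k(t)$, where $k(t)=(k_i(t))_i$ is a loop of
$K$ at $1$. This lifts to the closed loop $(p\cdot k_i(t))_i$. Hence $\Phi$ is a
diffeomorphism.

{\it Passing to the quotient.} Put $Y_i:=P_i/K_i$. The charts of $Y=P/K$ are
recovered from $P$ as slices, that is, small transversals to an orbit at a point
$q$, invariant under the stabiliser of $q$. Their metric and complex structure
come from $TP/\fk\cong V$. The same recipe makes each $Y_i$ an almost Hermitian
orbifold. A product of slices is a slice, with the product stabiliser, so
$Y=\prod Y_i$ with all these structures. Since the product is K\"ahler and its
local groups contain no reflections, the same holds for each factor. Moreover
$Y^*=\prod Y_i^*$. So $Y_i^*$ is simply connected, and its holonomy
representation is $V_i$. Finally, the commuting fields $B(v)$, $v\in V_0$,
identify $Y_0=P_0$ with the quotient of $V_0$ by a discrete subgroup. This
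subgroup is trivial, as $Y_0$ is simply connected.
\end{pf}

\section{\bf COMPACTNESS AND THE DECOMPOSITION THEOREM.}

The next statement takes the place of the splitting theorem. It is less general,
since it assumes a cocompact action, and this is what allows a short proof.

\begin{proposition}\label{compact} Let $N$ be a pure orbifold with a metric of
nonnegative Ricci curvature, on which a group $\Gamma$ acts cocompactly by
isometries. If $N$ has no nonzero parallel vector field, then $N$ is compact.
\end{proposition}

\begin{pf} Suppose that $N$ is not compact. Fix a compact set $D$ with
$\Gamma D=N$, a point $o$, and for each integer $k\geq1$ a point $x_k$ at
distance $k$ from $o$. The function $f_k:=\max(0,k-\mathrm{dist}(o,\cdot))$ is
$1$-Lipschitz, with compact support. Let $u_k$ be the unique minimiser in
$W_0^{1,2}(N)$ of
$$\int_N\big(k\,|du|^2+(u-f_k)^2\big).$$
Truncating $u$ at $0$ and at $k$ does not increase the integral. Hence
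$$0\leq u_k\leq k,\qquad \Delta u_k=\frac{u_k-f_k}{k}.$$
By elliptic regularity, $u_k$ is locally $C^{2,\alpha}$. The interior estimate
$\sup_D|du|\leq C(\sup|u|+\sup|\Delta u|)$, applied to all the
$u_k\circ\gamma$, shows that $M_k:=\sup_N|du_k|$ is finite. Put
$v_k:=u_k/(1+M_k)$. The equation gives
$$|dv_k|\leq1,\qquad|\Delta v_k|\leq1,\qquad
\mathrm{Lip}(\Delta v_k)\leq\frac1k,\eqno(1)$$
and, since $f_k(o)-f_k(x_k)=k$,
$$\Delta v_k(x_k)-\Delta v_k(o)\geq\frac{1-M_k}{1+M_k}.\eqno(2)$$
Pass to a subsequence along which $\sup|dv_k|=M_k/(1+M_k)$ has a limit $\mu$.

Given any points $y_k\in N$, write $y_k=\gamma_kz_k$ with $\gamma_k\in\Gamma$
and $z_k\in D$. By (1) and the Schauder estimates, the functions
$v_k\circ\gamma_k-v_k(y_k)$ are bounded in $C^{2,\alpha}$ on each compact set.
Along a subsequence, they converge in $C^2_{loc}$ to a function $w$, and
$z_k\to z$. By (1), $\Delta w$ is {\it constant}, so $w$ is smooth. Moreover,
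$$|dw|\leq\mu,\qquad|dw|(z)=\lim|dv_k|(y_k),\qquad
\Delta w=\lim\Delta v_k(y_k).$$
We use this construction twice.

First, $\mu>0$. Otherwise $M_k\to0$, and by (2) we can choose
$y_k\in\{o,x_k\}$ with $|\Delta v_k(y_k)|\geq1/3$ for large $k$. Then $dw=0$ and
$\Delta w\neq0$, which is absurd.

Next, choose $y_k$ with $|dv_k|(y_k)\to\mu$. Then $|dw|^2$ attains its maximum
$\mu^2>0$ at $z$. Since $\Delta w$ is constant, Bochner's formula reads
$$\tfrac12\Delta|dw|^2=|\nabla dw|^2+\Ric(\nabla w,\nabla w)\geq|\nabla dw|^2.$$
By the strong maximum principle, $|dw|^2$ is constant, and so $\nabla dw=0$.
Thus $\nabla w$ is a nonzero parallel vector field, a contradiction.
\end{pf}

From here on we follow [Bea83], using two classical theorems.

{\bf (K)} (Kobayashi [K72, I.3.2].) The diffeomorphisms of a connected manifold
which preserve a given trivialisation of its tangent bundle form a Lie
transformation group. Each orbit map embeds this group as a closed submanifold.

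{\bf (B)} (Bieberbach [Bi11].) In a discrete cocompact group of isometries of
$\R^l$, the translations form a subgroup of finite index, which is a lattice of
rank $l$.

\begin{lemma}\label{finite} A compact Ricci-flat K\"ahler pure orbifold $N$
without nonzero parallel vector fields has only finitely many holomorphic
isometries.
\end{lemma}

\begin{pf} The unitary frames of $N$ form a compact connected manifold, whose
tangent bundle is trivialised by fields $B(v)$ and $A^*$ as in \S 5. By (K), the
diffeomorphisms preserving these fields form a compact Lie group. It contains
the group of holomorphic isometries of $N$. Each of its elements commutes with
the unitary group, and so induces a holomorphic isometry of $N^*$, of which it
is the differential. A nontrivial one-parameter subgroup would thus give a
nonzero holomorphic vector field, parallel by Bochner's principle. So this
compact Lie group has dimension $0$.
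\end{pf}

\begin{definition} A compact, simply connected pure orbifold of dimension
$d\geq2$ is {\bf Calabi-Yau} (resp. {\bf hyperk\"ahler}) if it has a Ricci-flat
K\"ahler metric whose holonomy on the smooth locus is $SU(d)$ (resp. $Sp(d/2)$).
As $SU(2)=Sp(1)$, we list surfaces among the hyperk\"ahler factors only.
\end{definition}

\begin{theorem}[{[C04, 6.4]}]\label{main} Let $X$ be a compact K\"ahler pure
orbifold with $c_1(X)=0$.

{\bf (1)} Some finite orbifold cover of $X$ is a product
$\bar X=\bar C\times\bar S\times T$, where $\bar C$ is a finite product of
Calabi-Yau orbifolds, $\bar S$ is a finite product of hyperk\"ahler orbifolds,
and $T$ is a complex torus.

{\bf (2)} The decomposition is unique: every isomorphism between two such
products is, after reordering, a product of isomorphisms between the tori and
between the individual Calabi-Yau and hyperk\"ahler factors.

{\bf (3)} One can choose $\bar X$ so that every other cover as in (1) is
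obtained by replacing $T$ with a finite \'etale cover. So the Calabi-Yau and
hyperk\"ahler factors, and the isogeny class of $T$, depend only on $X$.
\end{theorem}

\begin{pf} {\bf (1)} Give $X$ a Ricci-flat K\"ahler metric (\ref{yau}). The
group $\Gamma=\pi_1^{orb}(X)$ acts cocompactly on the universal orbifold cover
$Y$, which is therefore complete. By \ref{product}, $Y=\C^m\times N$, where
$N=Y_1\times\dots\times Y_r$ has no nonzero parallel vector field.

The group $\Gamma$ preserves the subbundle spanned by the parallel vector
fields, and its orthogonal complement. These are the tangent bundles of $\C^m$
and of $N$. So $\Gamma$ acts separately on $\C^m$ and on $N$, by holomorphic
isometries, and cocompactly on each. By \ref{compact}, $N$ is compact. By
\ref{holonomy}, applied to $Y_i^*$, each $Y_i$ is Calabi-Yau or hyperk\"ahler.

By \ref{finite}, the subgroup of $\Gamma$ acting trivially on $N$ has finite
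index. It acts on $\C^m$ faithfully, properly discontinuously and cocompactly.
By (B), its translations form a lattice $\Lambda$ of finite index. Take
$$\bar X:=Y/\Lambda=(\C^m/\Lambda)\times N.$$

{\bf (2)} Let $W=T\times W_1\times\dots\times W_s$ be any product of a torus and
of Calabi-Yau or hyperk\"ahler orbifolds. Give it the product of a flat metric
and of the metrics in the definition. Its holonomy representation is
$V_0\oplus V_1\oplus\dots\oplus V_s$, where $V_0$ is trivial and the other $V_i$
are nontrivial and irreducible. They are pairwise nonisomorphic, since the
holonomy group is the product of those of the factors. By Bochner's principle
and Schur's lemma, the algebra of holomorphic endomorphisms of $T_{W^*}$ is
$$\End(V_0)\times\C^s.$$
Its minimal central idempotents are the projections onto the tangent bundles of
the factors. Among these bundles, that of $T$ is the one spanned by the
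holomorphic vector fields. This description involves only the complex structure.
So an isomorphism between two such products matches the tangent bundles of the
factors. It is then a product map on the smooth loci, and everywhere by
continuity. It respects the two types, since only the hyperk\"ahler factors
carry a nonzero holomorphic $2$-form, again by Bochner's principle.

{\bf (3)} Keep the notation of (1). Let $Y/\Gamma'=T'\times N'$ be another such
cover, with torus $T'$ of dimension $m'$. Since $N'$ is simply connected,
$Y\cong\C^{m'}\times N'$, and $\Gamma'$ acts there by translations of the first
factor. The finite cover $Y/(\Gamma'\cap\Lambda)$ inherits two decompositions,
to which (2) applies. Isomorphisms of complex tori are affine. So the
identification $\C^m\times N\cong\C^{m'}\times N'$ is the product of an affine
map and an isomorphism $N\cong N'$. Hence $\Gamma'$ acts by translations on
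$\C^m$ and trivially on $N$. This means that $\Gamma'\subset\Lambda$, and
$Y/\Gamma'=(\C^m/\Gamma')\times N$.
\end{pf}

Since the factors other than $T$ have dimension at least $2$, we recover the
consequences drawn in [C04] for fundamental groups, and in particular for normal
$K3$ surfaces.

\begin{corollary} For $X$ as in \ref{main}, $\pi_1(X^*)$ contains $\Z^{2m}$ with
finite index, where $m=\dim T$. If $X$ is a surface, then either $\pi_1(X^*)$ is
finite, or $X$ has a finite orbifold cover which is a torus.
\end{corollary}

\section{\bf BIBLIOGRAPHY}

{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

[A06] S. Armstrong. Ricci-flat holonomy: a classification. arXiv:math/0602619.

[Ba56] W. Baily. The decomposition theorem for V-manifolds. Amer. J. Math. 78
(1956), 862-888.

[Bea83] A. Beauville. Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de
Chern est nulle. J. Diff. Geom. 18 (1983), 755-782.

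[Bi11] L. Bieberbach. \"Uber die Bewegungsgruppen der Euklidischen R\"aume I.
Math. Ann. 70 (1911), 297-336.

[B-H84] R. Blumenthal-J. Hebda. Ehresmann connections for foliations. Indiana
Univ. Math. J. 33 (1984), 597-611.

[Bo74] F. Bogomolov. On the decomposition of K\"ahler manifolds with trivial
canonical class. Math. USSR Sb. 22 (1974), 580-583.

[B-Z94] J. Borzellino-S.H. Zhu. The splitting theorem for orbifolds. Illinois J.
Math. 38 (1994), 679-691.

[Bou68] N. Bourbaki. Groupes et alg\`ebres de Lie, Ch. IV-VI. Hermann (1968).

[C04] F. Campana. Orbifoldes \`a premi\`ere classe de Chern nulle. The Fano
Conference, Univ. Torino (2004), 339-351. arXiv:math/0402243.

[C-R18] G. Carron-C. Rose. Geometric and spectral estimates based on spectral
Ricci curvature assumptions. arXiv:1808.06965.

[C-G71] J. Cheeger-D. Gromoll. The splitting theorem for manifolds of
nonnegative Ricci curvature. J. Diff. Geom. 6 (1971), 119-128.

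[F17] M. Faulk. On Yau's theorem for effective orbifolds. arXiv:1710.11561.

[FGSW26] X. Fu-B. Guo-J. Song-J. Wang. Fundamental groups of Calabi-Yau spaces.
arXiv:2610.09269.

[G25] H. Guenancia. Beauville-Bogomolov decomposition for klt varieties.
arXiv:2509.10053.

[G-Q-S67] V. Guillemin-D. Quillen-S. Sternberg. The classification of the
irreducible complex algebras of infinite type. J. Analyse Math. 18 (1967),
107-112.

[K-L14] B. Kleiner-J. Lott. Geometrization of three-dimensional orbifolds via
Ricci flow. Ast\'erisque 365 (2014). arXiv:1101.3733.

[K72] S. Kobayashi. Transformation Groups in Differential Geometry. Springer
(1972).

[K-Na65] S. Kobayashi-T. Nagano. On filtered Lie algebras and geometric
structures I-III. J. Math. Mech. 13 (1964) and 14 (1965).

[K-No63] S. Kobayashi-K. Nomizu. Foundations of Differential Geometry I.
Interscience (1963).

[Li95] X.-M. Li. On extensions of Myers' theorem. Bull. London Math. Soc. 27
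(1995), 392-396.

[M72] R. Maltz. The de Rham product decomposition. J. Diff. Geom. 7 (1972),
161-174.

[P92] R. Pantilie. A simple proof of the de Rham decomposition theorem. Bull.
Math. Soc. Sci. Math. Roumanie 36 (1992), 341-343.

[Sc01] L. Schwachh\"ofer. Connections with irreducible holonomy representations.
Adv. Math. 160 (2001), 1-80.

[S-T10] Y. Shalom-T. Tao. A finitary version of Gromov's polynomial growth
theorem. Geom. Funct. Anal. 20 (2010), 1502-1547.

[Siu87] Y.T. Siu. Lectures on Hermitian-Einstein Metrics for Stable Bundles and
K\"ahler-Einstein Metrics. DMV Seminar 8. Birkh\"auser (1987).

[Sz14] G. Sz\'ekelyhidi. An Introduction to Extremal K\"ahler Metrics. Grad.
Studies in Math. 152. AMS (2014).

[Wa12] Y. Wang. On the $C^{2,\alpha}$ regularity of the complex Monge-Amp\`ere
equations. Math. Res. Lett. 19 (2012), 939-946.

[W64] H. Wu. On the de Rham decomposition theorem. Illinois J. Math. 8 (1964),
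291-311.

[Y78] S.T. Yau. On the Ricci curvature of a compact K\"ahler manifold and the
complex Monge-Amp\`ere equation I. Comm. Pure Appl. Math. 31 (1978), 339-411.

}
\end{document}
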